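\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gr}{\curvearrowright}
\newcommand{\wh}{\widehat}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\HCK}{\mathcal H_{\rm CK}}
\newcommand{\Hn}{\mathcal H^{[n]}}
\newcommand{\Un}{\mathcal U^{[n]}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The symmetries of the Butcher group]{The symmetries of the Butcher group in a fixed dimension\\[0.2cm]
{\small a converse to the interaction theorem for Hopf algebras of trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calaque, Ebrahimi-Fard and Manchon proved that substitution of $B$-series acts on the Connes--Kreimer Hopf algebra $\HCK$ by Hopf algebra automorphisms. We prove a converse, in each dimension separately. Let $\Hn\subset\HCK$ be the Hopf subalgebra which describes $B$-series in dimension $n$. For every $n\ge2$, each automorphism of $\Hn$ is in exactly one way the product of a substitution and a conjugation, and similarly for biderivations. This determines all commutative Hopf algebras in interaction with $\Hn$. It also characterizes the automorphisms of $\HCK$ which make sense in infinitely many dimensions. The statement fails for $n=1$, the case of multi-indices, where we compute the automorphism group as well.
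\end{abstract}

\maketitle

\section{Introduction}

Rooted trees encode the composition of numerical integrators, as was discovered by Butcher \cite{But}. The functions on the resulting group form the Hopf algebra $\HCK$ which Connes and Kreimer later met in renormalization \cite{CK}. A second operation, the substitution of one $B$-series into another, was studied by Chartier, Hairer and Vilmart \cite{CHV}. Calaque, Ebrahimi-Fard and Manchon \cite{CEM} described it by extraction and contraction of subforests. Their main theorem says that this second coproduct is a coaction on $\HCK$ compatible with the first one. Characters therefore act by Hopf algebra automorphisms, and infinitesimal characters by biderivations.

\smallskip

Such pairs of interacting bialgebras have since been found for rough paths \cite{BCFP}, regularity structures \cite{BHZ}, multi-indices \cite{Lin} and many combinatorial families (see the survey \cite{F2}). These works construct symmetries of a given Hopf algebra. We ask whether there are any others. For $\HCK$ alone there are a great many, because the Lie algebra of the Butcher group is free \cite{F1,Cha}. But an arbitrary automorphism has no meaning for differential equations. In dimension $n$ the elementary differentials satisfy linear relations \cite{KU,BL}, so that the integrators form a quotient $G_n$ of the Butcher group, and a meaningful symmetry has to act on this quotient. Two kinds of symmetries do so: the group $S_n$ of invertible substitutions, and conjugation in $G_n$, which is the processing of an integrator \cite{HLW}.

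In this paper we show that there is nothing else. More precisely (Theorem \ref{main}), for every $n\ge2$ the automorphism group of the group scheme $G_n$ is
\[
\operatorname{Aut}G_n=G_n\rtimes S_n ,
\]
and the corresponding statement holds for biderivations. No compatibility with the grading or with the grafting product is assumed. It follows that the coaction of \cite{CEM}, once combined with the adjoint coaction, is universal (Corollary \ref{universal}). It also follows that an automorphism of $\HCK$ is a product of a substitution and a conjugation if and only if it acts on $G_n$ for infinitely many $n$ (Corollary \ref{stable}); this extends to decorated trees. Both ranges are optimal: finitely many dimensions never suffice for $\HCK$, and $G_1$ has further automorphisms, all of which we find (Theorem \ref{dimone}). We do not classify non-invertible endomorphisms, nor do we treat decorated trees in a single dimension.

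The closest earlier results known to us are the theorems of Shanks and Pursell \cite{SP}, Grabowski \cite{Gra} and Skryabin \cite{Skr} on isomorphisms and derivations of Lie algebras of vector fields, together with Razmyslov's reconstruction of functions from Lie brackets \cite[Chapter 6]{Raz}. We follow their strategy of first recovering the multiplication by functions. The Lie algebra of $B$-series is however not a module over the relevant functions, which are the aromas of \cite{MV}. The geometric argument therefore only yields a conjugation by an aromatic series, and one has to prove that this series consists of trees. The characterization of $B$-series by McLachlan, Modin, Munthe-Kaas and Verdier \cite{MMMV} involves all dimensions at once and does not apply here. We use instead a criterion valid in one dimension at a time (Proposition \ref{hessian}).

\smallskip

Section \ref{s:prelim} fixes the notation. In section \ref{s:ideal} we find an ideal of $B$-series which is stable under multiplication by aromas. Section \ref{s:conn} attaches a flat connection to a Lie algebra morphism, and section \ref{s:hess} shows how to trivialize such connections by means of trees. The main theorem and its consequences are proved in section \ref{s:main}. The last section is devoted to dimension one and ends with a computation in low degree.

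\section{Preliminaries}\label{s:prelim}

\subsection{Two coproducts on rooted forests}

The ground field $k$ has characteristic zero. Let $T$ be the span of the nonempty rooted trees, graded by the number of vertices. With the grafting product $\gr$ it is the free left pre-Lie algebra on the one-vertex tree $\bullet$ \cite{CL,DL}. A hat denotes completion with respect to the degree. The pairing $\langle t,u\rangle=|{\operatorname{Aut}t}|\,\delta_{t,u}$ identifies $\wh T$, with bracket $[X,Y]=X\gr Y-Y\gr X$, with the Lie algebra of infinitesimal characters of $\HCK$.

Let $\Phi(t)=\sum_s s\otimes t/s$, the sum running over the spanning subforests of $t$, and extend $\Phi$ multiplicatively. The interaction theorem of \cite[Section 9]{CEM} is the identity
\begin{equation}\label{inter}
(\Id\otimes\Delta_{\rm CK})\circ\Phi=m^{1,3}\circ(\Phi\otimes\Phi)\circ\Delta_{\rm CK},
\end{equation}
where $m^{1,3}(a\otimes b\otimes c\otimes d)=ac\otimes b\otimes d$. A character whose values on trees are given by $V\in\wh T$ acts in this way on $\wh T$ as the continuous pre-Lie endomorphism $L_V$ with $L_V(\bullet)=V$ \cite[Section 10]{CEM}.

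\subsection{Elementary differentials in dimension $n$}

Let $\A$ be the polynomial algebra in the variables $f^i_\alpha$, with $1\le i\le n$ and $\alpha\in\mathbb N^n$. We call $|\alpha|$ the order of $f^i_\alpha$. The derivations $D_jf^i_\alpha=f^i_{\alpha+e_j}$ commute and preserve the homogeneous components $\A_d$. Let $K$ and $\wh K$ be the fraction fields of $\A$ and $\wh\A$.

If $\F$ is a commutative algebra with commuting derivations $D_1,\dots,D_n$, then $X\in\F^n$ acts on $\F$ by $X(a)=\sum_jX^jD_ja$, and $\F^n$ is a pre-Lie algebra for $X\gr Y=(X(Y^i))_i$. We write
\[
Z''(X,Y)=\sum_{i,j}X^iY^jD_iD_jZ=X\gr(Y\gr Z)-(X\gr Y)\gr Z .
\]
Expanding the brackets gives
\begin{equation}\label{lieder}
[Z,X\gr Y]-[Z,X]\gr Y-X\gr[Z,Y]=Z''(X,Y).
\end{equation}

The variables of order $m$ form a symmetric $m$-linear map $f_m$, and we set $f=f_0\in\A^n$. The elementary differentials are given by the pre-Lie morphism $\mathcal F:T\to\A^n$ with
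\[
\mathcal F\big(B_+(t_1\cdots t_m)\big)=f_m(\mathcal Ft_1,\dots,\mathcal Ft_m),
\]
where $B_+$ grafts a forest on a new root. Let $P_n$ be its image and $I_n$ its kernel. The elements of $P_n$ are equivariant under linear changes of coordinates; ``equivariant'' will always refer to this action of $GL_n$. We have $I_{n+1}\subset I_n$, and $I_n$ vanishes in degrees $\le n$ \cite{MV}.

Let $\Hn\subset\HCK$ be the subalgebra generated by $I_n^\perp\subset T$. Two characters of $\HCK$ define the same $B$-series in dimension $n$ if and only if they agree on $\Hn$. Composition and substitution make sense for these series, so $\Hn$ is stable under $\Delta_{\rm CK}$ and $\Phi$. It is the Hopf algebra of a pro-unipotent group $G_n$ with Lie algebra $\wh P_n$. By the usual correspondence, the automorphisms and the biderivations of $\Hn$ are identified with the continuous automorphisms and the continuous derivations of the Lie algebra $\wh P_n$.

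\begin{lem}\label{inj}
If $U\in\A$ and $\sum_{i,j}f^if^jD_iD_jU=0$, then $U\in k$.
\end{lem}

\begin{proof}
Suppose that $U$ is not constant, and let $r$ be the highest order of a variable in $U$. The terms of $\sum f^if^jD_iD_jU$ which contain a variable of order $r+2$ are linear in these variables. Replacing each such $f^a_\beta$ by $\eta_a\xi^\beta$, with new indeterminates $\eta,\xi$, turns them into
\[
\Big(\sum_if^i\xi_i\Big)^2\sum_{a,\,|\alpha|=r}\frac{\partial U}{\partial f^a_\alpha}\,\eta_a\xi^\alpha\ne0 .\qedhere
\]
\end{proof}

\subsection{Standard automorphisms}

For $V\in\wh P_n$ the substitution $L_V$ acts on $\wh P_n$, by $f^i_\alpha\mapsto D^\alpha V^i$. The same formula defines a derivation of $\wh\A$, which restricts to the continuous pre-Lie derivation $\ell_V$ of $\wh P_n$ with $\ell_V(f)=V$. Let $S_n$ be the group of the substitutions $L_V$ for which $V=cf+\cdots$ with $c$ invertible.

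\begin{defn}
An automorphism of the Lie algebra $\wh P_n$ is {\sl standard\/} if it has the form $e^{\ad Z}\circ L_V$ with $Z\in\wh P_n$ and $L_V\in S_n$. A derivation is standard if it has the form $\ad Z+\ell_V$. We use the same words for $\wh T$, and for the corresponding maps of Hopf algebras.
\end{defn}

Since $L_V\,e^{\ad Z}L_V^{-1}=e^{\ad L_VZ}$, the standard automorphisms come from an action of the semi-direct product $G_n\rtimes S_n$. Its Hopf algebra is $\Un=\Hn\otimes\Hn[\bullet^{-1}]$, where the second factor carries the coproduct $\Phi$. The action is given by a coaction $\Phi^{[n]}:\Hn\to\Un\otimes\Hn$ satisfying \eqref{inter}.

\begin{lem}\label{recover}
Let $\phi=e^{\ad Z}\circ L_V$, with coefficients in any commutative $k$-algebra. The coefficients of $Z$ and $V$ are given by universal polynomials in $c^{-1}$ and in the coefficients of $\phi(f)$ and $\phi(f\gr f)$. In particular $Z$ and $V$ are unique.
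\end{lem}

\begin{proof}
Put $U=\phi(f)=cf+\cdots$. Then $V=e^{-\ad Z}U$ and $\phi(f\gr f)=e^{\ad Z}(V\gr V)$. By \eqref{lieder}, the component of degree $d+2$ of $\phi(f\gr f)-U\gr U$ is $c^2Z_d''(f,f)$ plus a polynomial expression in $Z_1,\dots,Z_{d-1}$ and the components of $U$. By Lemma \ref{inj}, the map $Z_d\mapsto Z_d''(f,f)$ has a $k$-linear left inverse. This determines $Z$ recursively, and then $V$.
\end{proof}

\section{An ideal stable under multiplication by aromas}\label{s:ideal}

Let $E\subset M_n(\A)$ be the unital algebra generated by the matrices $f_{m+1}(X_1,\dots,X_m,-)$, with $m\ge0$ and $X_i\in P_n$. Let $R\subset\A$ be the unital algebra generated by the traces of the elements of $E$. Clearly $EP_n\subset P_n$. By the Leibniz rule, the derivations $X\in P_n$ preserve $E$, hence $R$. We set
\[
J=\{X\in P_n,\ RX\subset P_n\}.
\]
The proof that $J\ne0$ uses Razmyslov's device of absorbing a trace into an alternating expression \cite{Raz}.

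\begin{lem}\label{ideal}
\begin{enumerate}
\item $J$ is an $R$-module and a Lie ideal of $P_n$, and it spans $K^n$ over $K$.
\item There are $a_1,\dots,a_n\in R$ with $\det(D_ia_j)\ne0$.
\item If $\F$ is a differential field extension of $K$, no nonzero matrix differential operator $Q\in M_n(\F[D_1,\dots,D_n])$ annihilates $P_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By definition $J$ is an $R$-module. It is a Lie ideal because $a[X,Y]=[X,aY]-X(a)Y$. The matrices $f_1$ and $f_2(f,-)$ can be specialized to any pair of matrices, in particular to generators of $M_n(k)$. Hence $E$ spans $M_n(K)$, and $P_n\supset Ef$ spans $K^n$. For $M_1,\dots,M_n\in E$ put
\[
w(X_1,\dots,X_n)=\sum_{s}\operatorname{sgn}(s)\,f_n(M_1X_{s(1)},\dots,M_nX_{s(n)}),
\]
the sum being over all permutations. This map is $K$-multilinear and alternating, so for $M\in E$
\[
\tr(M)\,w(X_1,\dots,X_n)=\sum_iw(X_1,\dots,MX_i,\dots,X_n).
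\]
The values of these maps on $P_n$ therefore span an $R$-module contained in $P_n$, and they belong to $J$. They are not all zero. Otherwise, by multilinearity, the expression would vanish for all $M_i\in M_n(K)$ and $X_i\in K^n$, whereas the matrix units $M_i=e_{1i}$ and the vectors $X_i=e_i$ give $f_n(e_1,\dots,e_1)$. Thus $J\ne0$, and $J$ spans $K^n$ because $EJ\subset J$.

(2) Take $a_j=\tr\big((f_1)^j\big)$. For the vector field with components $\lambda_ix_i+x_i^2/2$ we get $D_ia_j=j\lambda_i^{j-1}$ at the origin. This matrix is invertible when the $\lambda_i$ are distinct.

(3) Suppose that $Q$ has order $r$ and annihilates $J$. So does its $r$-fold commutator with any $a\in R$, which is $r!$ times the principal symbol of $Q$ evaluated at $(D_1a,\dots,D_na)$. This matrix is zero by (1). By (2), these points are Zariski dense in $\F^n$ when $a$ runs over $\sum_jka_j$. So the principal symbol vanishes, a contradiction.
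\end{proof}

\section{Lie algebra morphisms and connections}\label{s:conn}

In this section $\F\supset k$ is a field with commuting $k$-linear derivations $D_1,\dots,D_n$.

\begin{defn}
A Lie algebra morphism $\psi:P_n\to\F^n$ is {\sl nondegenerate\/} if it is injective and no nonzero element of $M_n(\F[D_1,\dots,D_n])$ annihilates its image.
\end{defn}

\begin{prop}\label{semilinear}
Let $n\ge1$ and let $\psi$ be nondegenerate. There is an injective algebra morphism $\theta:R\to\F$ such that $\psi(aX)=\theta(a)\psi(X)$ for all $a\in R$ and $X\in J$.
\end{prop}

\begin{proof}
Fix a nonconstant $a\in R$. For $X,Y\in J$ consider the operator
\[
\Omega(X,Y)=\ad(a^2X)\ad(Y)-2\ad(aX)\ad(aY)+\ad(X)\ad(a^2Y),
\]
an analogue of the differentiators of Billig and Futorny \cite{BF}. It is twice the coefficient of $s^2$ in $\ad(e^{-sa}X)\ad(e^{sa}Y)$. With $U=[Y,W]-sW(a)Y$ we have
\[
[e^{-sa}X,[e^{sa}Y,W]]=[X,U]+sX(a)U+sU(a)X,
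\]
and therefore
\begin{equation}\label{omega}
\Omega(X,Y)W=-2W(a)\big(X(a)Y+Y(a)X\big).
\end{equation}
In particular $\Omega(X,Y)$ is $K$-linear.

Let $\Omega^\psi(X,Y)$ be the differential operator on $\F^n$ obtained by applying $\psi$ to the argument of each $\ad$. Then $\Omega^\psi(X,Y)\circ\psi=\psi\circ\Omega(X,Y)$. By nondegeneracy, any polynomial relation satisfied on $P_n$ by the $\Omega(X,Y)$ and the $\ad W$ also holds for the operators $\Omega^\psi(X,Y)$ and $\ad\psi W$. View vectors of $\F^n$ as linear forms in $\xi=(\xi_1,\dots,\xi_n)$. The principal symbol of $\ad v$ is the scalar $v(\xi)$, so the symbol of order two of $\Omega^\psi(X,Y)$ is the scalar quadratic form
\[
q(X,Y)=\psi(a^2X)\psi(Y)-2\psi(aX)\psi(aY)+\psi(X)\psi(a^2Y).
\]
We claim that $q(X,X)=0$ for every $X\in J$.

Let first $n\ge2$. By Lemmas \ref{inj} and \ref{ideal}, there are $Y,Y_1\in J$, independent over $K$, with $Y(a)\ne0$. Then $X'=Y(a)Y_1-Y_1(a)Y$ is a nonzero element of $J$ with $X'(a)=0$. By \eqref{omega} we have $\Omega(X,X)\,\Omega(X',Y)=0$, hence
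\[
\Omega^\psi(X,X)\,\Omega^\psi(X',Y)=0 .
\]
The second factor is not zero, because $\Omega(X',Y)Y=-2Y(a)^2X'$ and $\psi$ is injective. An operator with nonzero scalar principal symbol is not a zero divisor. So $q(X,X)=0$.

If $n=1$, then $\Omega=\Omega(X,X)$ is the multiplication by a function, so that $[\Omega,[\Omega,\ad W]]=0$ for all $W\in P_1$. Write $\Omega^\psi=q_0D^2+\cdots$. For $w=\psi W$, the coefficient of $D^3$ in $[\Omega^\psi,[\Omega^\psi,\ad w]]$ is $4q_0^2D^2w$ plus a linear combination of $Dw$ and $w$, with coefficients independent of $w$. It vanishes on the image of $\psi$, so $q_0=0$. The claim is proved.

For $X\ne0$, the claim says that $\psi(a^2X)\psi(X)=\psi(aX)^2$ in $\F[\xi]$. By unique factorization there is $\theta_X\in\F$ with $\psi(aX)=\theta_X\psi(X)$ and $\psi(a^2X)=\theta_X^2\psi(X)$. Since $q$ is symmetric and $k$-bilinear, the claim also gives
\[
0=q(X,Y)=(\theta_X-\theta_Y)^2\,\psi(X)\psi(Y)
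\]
for nonzero $X,Y\in J$. So $\theta(a):=\theta_X$ does not depend on $X$. We put $\theta(a)=a$ for $a\in k$. The formula $\psi(aX)=\theta(a)\psi(X)$ shows that $\theta$ is an injective algebra morphism.
\end{proof}

For a bilinear map $\Gamma$ on $\F^n$ we write $\Gamma_{ij}=\Gamma(e_i,e_j)$.

\begin{prop}\label{connection}
If $\psi$ is nondegenerate, there is a unique symmetric $\F$-bilinear map $\Gamma:\F^n\times\F^n\to\F^n$ such that
\begin{equation}\label{gamma}
\psi(X\gr Y)=\psi X\gr\psi Y+\Gamma(\psi X,\psi Y)\qquad(X,Y\in P_n).
\end{equation}
It satisfies the flatness condition
\begin{equation}\label{flat}
D_l\Gamma_{ij}-D_i\Gamma_{lj}+\Gamma(e_l,\Gamma_{ij})-\Gamma(e_i,\Gamma_{lj})=0 .
\end{equation}
\end{prop}

\begin{proof}
Apply $\psi$ to $[X,aY]=a[X,Y]+X(a)Y$, where $0\ne Y\in J$. Since $[X,Y]\in J$, we obtain
\[
(\psi X)(\theta a)=\theta\big(X(a)\big)\qquad(X\in P_n,\ a\in R).
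\]
Choose a basis $X_1,\dots,X_n\in J$ of $K^n$, and $a_1,\dots,a_n$ as in Lemma \ref{ideal}. Then $\kappa=\det(X_i(a_j))$ is a nonzero element of $R$, so the matrix $\big((\psi X_i)(\theta a_j)\big)$ is invertible. Hence the $\psi X_i$ form a basis of $\F^n$, and a vector which annihilates all the $\theta a_j$ is zero. Consequently every relation $\sum c_iY_i=0$, with $c_i\in R$ and $Y_i\in P_n$, implies $\sum\theta(c_i)\psi Y_i=0$.

Let $X,Y\in P_n$. Cramer's rule gives $\kappa X=\sum c_iX_i$ with $c_i\in R$, and then $\kappa\,(X\gr Y)=\sum c_i\,(X_i\gr Y)$. With $\lambda_i=\theta(c_i)/\theta(\kappa)$ we get
\[
\psi X=\sum\lambda_i\,\psi X_i,\qquad \psi(X\gr Y)=\sum\lambda_i\,\psi(X_i\gr Y).
\]
Thus $b(X,Y)=\psi(X\gr Y)-\psi X\gr\psi Y$ satisfies $b(X,Y)=\sum\lambda_ib(X_i,Y)$. As $\psi$ preserves brackets, $b$ is symmetric. So \eqref{gamma} holds for the bilinear map defined by $\Gamma(\psi X_i,\psi X_j)=b(X_i,X_j)$.

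Finally, the pre-Lie identity in $P_n$ says that the curvature of the connection $v\gr w+\Gamma(v,w)$ vanishes on the image of $\psi$. The curvature is $\F$-trilinear, with components given by the left-hand side of \eqref{flat}.
\end{proof}

\section{Hessians of $B$-series}\label{s:hess}

Throughout this section $n\ge2$.

\subsection{Absence of poles}

\begin{lem}\label{poles}
Let $\Gamma$ be a $\wh K$-bilinear map on $\wh K^n$ with $\Gamma(P_n,P_n)\subset\wh P_n$. Then $\Gamma$ has coefficients in $\wh\A$. Each homogeneous component $\Gamma_d$ is equivariant and maps $P_n\times P_n$ into $P_n$. Moreover $\Gamma_0=0$.
\end{lem}

\begin{proof}
Let $p_1$ and $p_2$ be the determinants $\det(f,Mf,\dots,M^{n-1}f)$ for $M=f_1$ and $M=f_2(f,-)$ respectively. They are nonzero homogeneous polynomials, and they are coprime. Indeed, a common factor can only involve the variables of order zero. If it is not constant, it vanishes at some nonzero vector over $\bar k$, because $n\ge2$. That vector is cyclic for some matrix, so $p_1$ does not vanish identically there, which is absurd.

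The columns of both determinants lie in $P_n$. By Cramer's rule, for each coefficient $\gamma$ of $\Gamma$ the elements $\gamma_1=p_1^2\gamma$ and $\gamma_2=p_2^2\gamma$ lie in $\wh\A$. The equality $p_2^2\gamma_1=p_1^2\gamma_2$ shows that $p_1^2$ divides each homogeneous component of $\gamma_1$. Hence $\gamma\in\wh\A$.

Evaluating on homogeneous elements, we see that $\Gamma_d(P_n,P_n)\subset P_n$. Since $P_n$ consists of equivariant elements and spans $K^n$, the map $\Gamma_d$ is equivariant. Equivariance under homotheties forces the constant tensor $\Gamma_0$ to be zero.
\end{proof}

\subsection{Integration}

The next lemma is a case of the algebraic Poincar\'e lemma \cite[Chapter 5]{Olv}. We include the short proof.

\begin{lem}\label{poincare}
Let $\Gamma$ be symmetric and equivariant, with coefficients in $\A_d$ for some $d\ge1$. If $D_l\Gamma_{ij}=D_i\Gamma_{lj}$ for all $i,j,l$, then $\Gamma=Z''$ for a unique $Z\in(\A_d)^n$, and $Z$ is equivariant.
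\end{lem}

\begin{proof}
The space $\A_1$ is a free module over $k[D_1,\dots,D_n]$. So $\A_1^{\otimes d}$ is free over a polynomial algebra in variables $\xi_i^{(r)}$, $1\le r\le d$, with $D_i$ acting as $\sum_r\xi_i^{(r)}$. It is therefore free over $k[D_1,\dots,D_n]$, and $\A_d$ is a direct summand of it. The Koszul complex of $D_1,\dots,D_n$ on $\A_d$ is thus exact in degrees $<n$. As $n\ge2$, any family $(u_i)$ in $\A_d$ with $D_lu_i=D_iu_l$ has the form $u_i=D_iu$ for a unique $u\in\A_d$. We obtain first $\Gamma_{ij}=D_iU_j$ and then, by symmetry, $U_j=D_jZ$. Equivariance follows from uniqueness.
\end{proof}

\subsection{A criterion for $B$-series}

The element $Z$ just found might involve aromas, as in $\tr(f_1)f$. The following proposition rules this out. Its first step uses decoupled systems, as in \cite{MMMV}.

\begin{prop}\label{hessian}
Let $Z\in\A^n$ be equivariant. If $Z''(f,f)\in P_n$, then $Z\in P_n$.
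\end{prop}

\begin{proof}
Consider a monomial of $Z$ with $N_m$ factors of order $m$. Equivariance under homotheties gives $N_0=1+\sum_{m\ge2}(m-1)N_m$. Write $Z=\sum_{l\ge1}Z_{(l)}$, where $Z_{(l)}$ collects the monomials with $N_0=l$. The space $P_n$ is graded by $N_0$, which counts the leaves of a tree.

\smallskip
{\sl First step: $Z_{(1)}\in P_n$.} We have $Z_{(1)}=M(f_1)f$, where $M$ is a polynomial map of matrices which commutes with conjugation. Specialize $f$ to a generic decoupled vector field $\big(g(x_1),h(x_2,\dots,x_n)\big)$. The first component of any element of $P_n$ then involves only $g$ and its derivatives. Let $U$ be the part of the first component of $Z$ which has highest degree $e$ in $h$ and its derivatives. The part of degree $e+2$ of the first component of $Z''(f,f)$ is $\sum_{i,j\ge2}h^ih^jD_iD_jU$, and it has to vanish. Apply Lemma \ref{inj} in dimension $n-1$ to the coefficient of each monomial in the derivatives of $g$. We find that the first component of $Z$ does not involve $h$.

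Now if $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, then $M(A)$ commutes with the diagonal torus and so is diagonal. By the above, its first entry is a polynomial $p(\lambda_1)$. Permuting the coordinates gives $M(A)=p(A)$, and this holds for all $A$ by density of the diagonalizable matrices. Thus $Z_{(1)}=p(f_1)f$ is a linear combination of ladders.

\smallskip
{\sl Second step.} Suppose that $Z\notin P_n$, and let $l\ge2$ be minimal with $Z_{(l)}\notin P_n$. Since $W''(f,f)\in P_n$ for $W\in P_n$, we may subtract the lower components and assume that they are zero. Define
\[
Q_1W=\sum_i(f_1f)^i\frac{\partial W}{\partial f^i},\qquad
Q_2W=\sum_{i,j}(f_1f)^i(f_1f)^j\frac{\partial^2W}{\partial f^i\partial f^j}.
\]
These operators preserve $P_n$: they graft a new vertex on one leaf, respectively on each of two distinct leaves. The terms of $\sum f^if^jD_iD_j$ in which both derivatives fall on variables of order zero add up to $Q_2$ and preserve $N_0$. All the other terms increase $N_0$. Hence the component $N_0=l$ of $Z''(f,f)$ is $Q_2Z_{(l)}$, and so $Q_2Z_{(l)}\in P_n$.

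Let $\tau:\A\to\A[s]$ be the algebra morphism which replaces $f_1$ by $f_1+s\Id$ and fixes the other variables. It maps $P_n$ into $P_n[s]$, since on a tree it erases, in all possible ways, vertices with exactly one child. Write $\tau Z_{(l)}=\sum_js^jW_j$. Each $W_j$ has $N_0=l$, and $W_0=Z_{(l)}$. Euler's identity gives
\[
\tau\big(Q_2Z_{(l)}\big)=\big(Q_2+2(l-1)s\,Q_1+l(l-1)s^2\big)\sum_js^jW_j .
\]
The left-hand side lies in $P_n[s]$. Let $j$ be maximal with $W_j\notin P_n$. The coefficient of $s^{j+2}$ shows that
\[
Q_2W_{j+2}+2(l-1)Q_1W_{j+1}+l(l-1)W_j\in P_n .
\]
As $l\ge2$ we get $W_j\in P_n$, a contradiction.
\end{proof}

\section{Automorphisms and biderivations}\label{s:main}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $n\ge2$. Every Hopf algebra automorphism and every biderivation of $\Hn$ is standard. In other words:
\begin{enumerate}
\item every continuous automorphism of the Lie algebra $\wh P_n$ is $e^{\ad Z}\circ L_V$ for a unique $Z\in\wh P_n$ and a unique $L_V\in S_n$;
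\item every continuous derivation of the Lie algebra $\wh P_n$ is $\ad Z+\ell_V$ for unique $Z,V\in\wh P_n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\phi$ be a continuous automorphism. Its restriction $P_n\to\wh K^n$ is nondegenerate. Indeed, an operator which annihilates $\phi(P_n)$ is continuous once its denominators are cleared, so it annihilates $\wh P_n$, and Lemma \ref{ideal}(3) applies. Proposition \ref{connection} provides a bilinear map $\Gamma^\phi$. By continuity, \eqref{gamma} extends to $\wh P_n$, where it reads
\begin{equation}\label{transport}
\Gamma^\phi(X,Y)=\phi(\phi^{-1}X\gr\phi^{-1}Y)-X\gr Y .
\end{equation}
By Lemma \ref{poles}, $\Gamma^\phi=\sum_{d\ge1}\Gamma^\phi_d$ has coefficients in $\wh\A$.

Suppose that the components of degree $<d$ vanish. The quadratic terms of \eqref{flat} then have degree at least $2d>d$, so $\Gamma^\phi_d$ satisfies the hypotheses of Lemma \ref{poincare}. Thus $\Gamma^\phi_d=Z_d''$ with $Z_d$ equivariant of degree $d$. We have $Z_d''(f,f)=\Gamma^\phi_d(f,f)\in P_n$, so $Z_d\in P_n$ by Proposition \ref{hessian}. Put $\phi'=e^{-\ad Z_d}\circ\phi$. For homogeneous $X,Y\in P_n$, formulas \eqref{lieder} and \eqref{transport} give
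\[
\Gamma^{\phi'}(X,Y)=\Gamma^\phi_d(X,Y)-Z_d''(X,Y)=0
\]
modulo terms of degree $>\deg X+\deg Y+d$. Since $P_n$ spans $K^n$, the components of $\Gamma^{\phi'}$ of degree $\le d$ vanish.

We repeat this for $d=1,2,\dots$. By the Baker--Campbell--Hausdorff formula, the products $e^{-\ad Z_d}\cdots e^{-\ad Z_1}$ converge to $e^{-\ad Z}$ for some $Z\in\wh P_n$. Passing to the limit in \eqref{gamma}, we see that $e^{-\ad Z}\circ\phi$ is a continuous pre-Lie automorphism. It is therefore equal to $L_V$, where $V$ is the image of $f$, and $L_V\in S_n$ by surjectivity. Uniqueness is Lemma \ref{recover}.

\smallskip
(2) A continuous derivation is the sum of its homogeneous components, which are derivations of $P_n$. So let $\delta$ be a derivation of $P_n$ of degree $d\in\mathbb Z$. The map $\psi=e^{s\delta}:P_n\to K((s))^n$ is an injective Lie algebra morphism. It is nondegenerate: if an operator annihilates its image, then the term of lowest order in $s$ of that operator annihilates $P_n$. Let $\Gamma$ be given by Proposition \ref{connection}. A basis of $K^n$ chosen in $P_n$ is sent by $\psi$ to a basis of $K[[s]]^n$. Hence \eqref{gamma} gives $\Gamma=s\dot\Gamma+O(s^2)$, where $\dot\Gamma$ is $K$-bilinear and
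\[
\dot\Gamma(X,Y)=\delta(X\gr Y)-\delta X\gr Y-X\gr\delta Y\in P_n .
\]
By Lemma \ref{poles}, $\dot\Gamma$ is equivariant with coefficients in $\A_d$, and it is zero if $d\le0$. The coefficient of $s$ in \eqref{flat} is $D_l\dot\Gamma_{ij}=D_i\dot\Gamma_{lj}$. Lemma \ref{poincare} and Proposition \ref{hessian} give $\dot\Gamma=Z''$ with $Z\in P_n$ of degree $d$ (we take $Z=0$ if $d\le0$). By \eqref{lieder}, $\delta-\ad Z$ is a pre-Lie derivation, hence equal to $\ell_V$ with $V$ of degree $d+1$. Summing over $d$ proves existence. If $\ad Z+\ell_V=0$, then $Z''(f,f)=0$ by \eqref{lieder}. So $Z=0$ by Lemma \ref{inj}, and then $V=0$.
\end{proof}

\subsection{The universal interaction}

\begin{cor}\label{universal}
Let $n\ge2$. Let $\B$ be a commutative Hopf algebra, and let $\Psi:\Hn\to\B\otimes\Hn$ be a coaction which is an algebra morphism and satisfies \eqref{inter}. There is a unique Hopf algebra morphism $\rho:\Un\to\B$ such that $\Psi=(\rho\otimes\Id)\circ\Phi^{[n]}$.
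\end{cor}

\begin{proof}
The coaction defines a $\B$-linear Hopf algebra automorphism of $\B\otimes\Hn$, its inverse being obtained from the antipode of $\B$. It thus defines a continuous automorphism $\phi$ of $\wh P_n$ with coefficients in $\B$. By Theorem \ref{main}, $\phi$ is standard over the residue field of every prime ideal of $\B$. In particular the coefficient $c$ of $f$ in $\phi(f)$ is invertible in $\B$. Define $Z$ and $V$ over $\B$ by the polynomials of Lemma \ref{recover}. The equality $\phi=e^{\ad Z}\circ L_V$ holds over every residue field. It therefore holds over $\B$, because a commutative Hopf algebra in characteristic zero is reduced (Cartier's theorem, \cite[\S11.4]{Wat}).

The pair $(Z,V)$ is an algebra morphism $\rho:\Un\to\B$ with the required property, and it is unique by Lemma \ref{recover}. The same uniqueness over $\B\otimes\B$, together with the coaction axiom, shows that $\rho$ respects the coproducts.
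\end{proof}

\subsection{Back to the Connes--Kreimer Hopf algebra}

\begin{cor}\label{stable}
For a Hopf algebra automorphism of $\HCK$ the following are equivalent:
\begin{enumerate}
\item it maps $\Hn$ onto itself for infinitely many $n$;
\item it maps $\Hn$ onto itself for all $n$;
\item it is standard.
\end{enumerate}
Likewise, a biderivation of $\HCK$ is standard if and only if it preserves $\Hn$ for infinitely many $n$.
\end{cor}

\begin{proof}
Only $(1)\Rightarrow(3)$ needs an argument. Theorem \ref{main} gives a pair $(Z,V)$ in $\wh P_n$ for infinitely many $n$. By uniqueness, these pairs are compatible with the projections $\wh P_m\to\wh P_n$ for $m>n$. Since $I_n$ vanishes in degrees $\le n$, they define a pair in $\wh T$, which represents the given automorphism. Biderivations are treated in the same way.
\end{proof}

\begin{rmk}
No finite set of dimensions suffices. The Lie algebra $T$ is free \cite{F1,Cha}, on homogeneous generators which include $\bullet$, $\bullet\gr\bullet$ and an element $y$ of degree $3$. Given $N$, take a ladder with $N+1$ vertices, graft on them $N+1$ distinct corollas with at least two leaves, one on each vertex, and antisymmetrize. This gives a nonzero homogeneous $W\in I_N$ of degree $>3$. Let $\delta$ be the derivation which sends $y$ to $W$ and the other generators to zero. Its image lies in $I_N$, so $e^\delta$ induces the identity on $\wh P_n$ for all $n\le N$. It fixes $\bullet$ and $\bullet\gr\bullet$ without being the identity, so it is not standard, by Lemma \ref{recover}.
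\end{rmk}

\subsection{Decorated trees}

Let $T^C$ be the span of the trees decorated by a nonempty finite set $C$. Taking one generic vector field for each colour, we obtain ideals $I_n^C\subset T^C$ as before. The continuous pre-Lie endomorphisms of $\wh T^C$ are the substitutions $\bullet_c\mapsto V_c$. They include the translations of branched rough paths of \cite{BCFP}.

\begin{thm}\label{colours}
A continuous automorphism $\phi$ of the Lie algebra $\wh T^C$ maps $\wh I_n^C$ onto itself for infinitely many $n$ if and only if $\phi=e^{\ad Z}\circ L$, with $Z\in\wh T^C$ and $L$ an invertible substitution.
\end{thm}

\begin{proof}
The condition is clearly sufficient. For the converse, let $\A$, $E$ and $R$ be generated by the data of all the colours, and let $f$ denote the vector field of one fixed colour. Lemma \ref{inj} holds with the same proof, the index $a$ now including a colour. Lemmas \ref{ideal}, \ref{poles}, \ref{poincare} and Propositions \ref{semilinear}, \ref{connection} hold word for word.

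Proposition \ref{hessian} holds for $Z$ of degree $d\le n-2$, for the following reason. The $GL_n$-invariants of $(k^n)^{\otimes r}\otimes(k^{n*})^{\otimes r}$ have the permutations as a basis when $r\le n$. Hence the equivariant elements of $\A^n$ of degree $\le n$ have a basis indexed by the decorated aromatic trees, i.e.\ the directed graphs in which one vertex has no outgoing edge and every other vertex has exactly one (see \cite{MV} for a single colour). Write $Z=Z^0+Z^1$, where $Z^0$ is a combination of trees and $Z^1$ a combination of graphs containing a cycle. Then $(Z^1)''(f,f)$ is a combination both of trees and of graphs containing a cycle, all of degree $\le n$. So it is zero, and $Z^1=0$ by Lemma \ref{inj}.

We can now perform step $d$ of the proof of Theorem \ref{main}(1) in all the dimensions $n\ge d+2$ for which $\phi$ preserves $\wh I_n^C$. It gives an element $Z_d\in T^C$. This element does not depend on $n$, because $Z_d''(\bullet,\bullet)$ is the component of degree $d+2$ of $\phi(\phi^{-1}\bullet\gr\phi^{-1}\bullet)-\bullet\gr\bullet$, where $\bullet$ has the fixed colour. The induction and the passage to the limit therefore take place in $\wh T^C$.
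\end{proof}

\section{Dimension one}\label{s:one}

\subsection{The automorphism group}

The pre-Lie algebra $P_1$ is the free Novikov algebra on one generator \cite{DL}. It is spanned by the monomials $\prod f_m^{N_m}$ with $\sum(1-m)N_m=1$, which are the multi-indices of \cite{Lin,BL}. Hence $R=k[f^{m-1}f_m,\ m\ge1]$ and $P_1=J=Rf$. Put $u=f_1$, and identify $f$ with the derivation $\partial=fD$. A triangular change of variables shows that $R$ is the polynomial algebra on the elements $\partial^ju$, $j\ge0$, of degree $j+1$. Thus $\wh P_1=\wh R\,\partial$, with the bracket of derivations.

\begin{thm}\label{dimone}
The continuous automorphisms of the Lie algebra $\wh P_1$ are in bijection with the pairs $(a,v)$ of elements of $\wh R$ of the form
\[
a=c+\cdots,\qquad v=\lambda u+\cdots,\qquad c,\lambda\in k\setminus\{0\},
\]
where the dots stand for terms of higher degree. The pair $(a,v)$ acts by $b\,\partial\mapsto\theta(b)\,a\,\partial$, where $\theta$ is the continuous algebra morphism with $\theta(\partial^ju)=(a\partial)^jv$. If $\lambda\ne c$, this automorphism is not standard.
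\end{thm}

\begin{proof}
Given such a pair, $\theta$ preserves the filtration and induces $\partial^ju\mapsto c^j\lambda\,\partial^ju$ on the associated graded algebra. So it is an automorphism of $\wh R$, and $\theta\partial\theta^{-1}=a\partial$. The stated map is the conjugation by $\theta$, hence a Lie algebra automorphism.

Conversely, let $\phi(b\,\partial)=\mu(b)\,\partial$ be a continuous automorphism. It is nondegenerate on $P_1$, as in the proof of Theorem \ref{main}. Proposition \ref{semilinear} gives $\mu(bb')\mu(1)=\mu(b)\mu(b')$ on $R$, hence on $\wh R$. Taking $b=b'=\mu^{-1}(1)$ we see that $a=\mu(1)$ is invertible, and $\theta=\mu/a$ is a continuous algebra automorphism of $\wh R$. The relation $[\partial,b\,\partial]=(\partial b)\,\partial$ gives $\theta(\partial b)=a\,\partial\theta(b)$. The element $v=\theta(u)$ is not invertible, so it has no constant term. Its coefficient $\lambda$ is nonzero because $\theta$ is surjective.

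Finally, $f\gr f=u\,\partial$ is sent to $c\lambda\,f\gr f+\cdots$, whereas a standard automorphism with $f\mapsto cf+\cdots$ sends it to $c^2f\gr f+\cdots$.
\end{proof}

\subsection{A computation in low degree}

Consider an automorphism of $\wh P_n$ such that
\[
\phi(f)=f+\alpha\,f_1f+\cdots,\qquad
\phi(f_1f)=f_1f+\beta\,f_2(f,f)+\gamma\,f_1f_1f+\cdots .
\]
If $\phi=e^{\ad Z}\circ L_V$ with $Z=zf+\cdots$ and $V=f+yf_1f+\cdots$, a direct expansion gives
\[
\alpha=y,\qquad\beta=y+z,\qquad\gamma=2y .
\]
By Theorem \ref{main}, the relation $\gamma=2\alpha$ therefore holds for every such automorphism as soon as $n\ge2$. In dimension one, the pair $a=1+\alpha u$, $v=u+(\gamma-\alpha)u^2+\beta\,\partial u$ realizes arbitrary values of $\alpha$, $\beta$ and $\gamma$.

\end{document}
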